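\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{Fibrewise excision in equivariant $G$-theory by additivity}
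\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of excision in the equivariant fibred $G$-theory of Carlsson and Goldfarb, for objects that are graded within the equivariant category. It uses only the additivity and cofinality theorems. The restriction on objects is absent from the original statement, but the original proof needs equivariant gradings, and we show by example that they need not exist. The unrestricted statement is neither proved nor disproved here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Computations in the bounded $K$-theory of Pedersen and Weibel \cite{PW} rest on excision. With the Borel conjecture in view, Carlsson and Goldfarb built a $G$-theory of modules filtered over $\Gamma\times Y$ \cite{CG0}. They then stated excision along the fibre $Y=Y_1\cup Y_2$ for its fibred homotopy fixed points \cite[Theorems 6.11 and 6.12]{CG}. All our references to \cite{CG}, and our comments on it, concern the version of November 2019. The argument there is patterned on C\'ardenas and Pedersen \cite{CP} and has three parts.

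\begin{itemize}
\item Schlichting's localization theorem \cite{S} gives two fibration sequences whose bases are the $K$-theories of quotient categories.
\item The quotients are compared by passing to chain complexes and applying Waldhausen's Approximation Theorem.
\item The approximating complexes are made from gradings, which supply submodules supported near a prescribed subset of $Y$.
\end{itemize}

We dispense with the first two parts. Call a subobject a \emph{cut} if it is supported near $Y_1$ and its quotient is supported near $Y_2$. For objects equipped with a chain of cuts, excision is immediate from additivity. If the cuts of an object form a directed set, choosing a chain is a contractible choice. These two observations give the theorem.

The third part raises a difficulty, and it limits the result.

\begin{itemize}
\item \emph{We do not prove the statement of \cite{CG} in its printed generality.} That statement asks for a grading only on the module underlying a fixed point object. We require gradings in the fixed point category.
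\item \emph{The original argument does not prove it either.} It treats pieces of the underlying grading as equivariant subobjects. Proposition \ref{P:nocut} exhibits a fixed point object with no cut at all. It also refutes the right filtering property claimed in the proof of the localization theorem \cite[Theorem 6.7]{CG}.
\item \emph{Nothing else is restricted.} Theorems \ref{T:exc} and \ref{T:cover} allow any finitely generated group, Noetherian ring and proper fibre, together with relative terms and families of bounded actions. Their hypothesis holds whenever the pieces of the underlying gradings are equivariant subobjects (Proposition \ref{P:inv}). In the absolute theory it also holds, for every group, on all iterated extensions of induced modules (Proposition \ref{P:ind}).
\end{itemize}

Several ideas are borrowed. Splitting objects to obtain a Mayer--Vietoris sequence goes back to Waldhausen \cite{W78}. The closest precedent for our simplicial resolution is the use of chains of lattices in Tate objects by Braunling, Groechenig and Wolfson \cite{BGW}. Definition \ref{D:grading} is a variant of the filtering conditions in \cite{S}, and Harpaz and Marlowe \cite{HM} derive localization directly from conditions of this kind. Lemma \ref{L:flag} adapts the construction of gradings on extensions in \cite{CG0}. Germs away from a subspace are standard in controlled algebra.

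\section{Gradings in exact categories}\label{S:exact}

Subcategories are full and closed under isomorphism, and $K$ denotes the connective $K$-theory spectrum. We use two theorems.

\begin{itemize}
\item \emph{Additivity} \cite[1.3.2 and 1.4.2]{W85}. Let $\cD^0,\dots,\cD^n$ be extension-closed subcategories of an exact category. Consider admissibly filtered objects whose $i$th successive quotient lies in $\cD^i$. The quotient functors identify the $K$-theory of this category with $\prod_i K(\cD^i)$.
\item \emph{Cofinality} \cite[Theorem 1.1]{G}. Suppose $\cD\subset\cD'$ is extension-closed and every object of $\cD'$ is a direct summand in $\cD'$ of an object of $\cD$. Then $K_i(\cD)\to K_i(\cD')$ is bijective for $i>0$ and injective for $i=0$.
\end{itemize}

We also use the five lemma, the $3\times3$ lemma and cancellation \cite[sections 3 and 7]{B}. The last says that, in an idempotent complete exact category, $f$ is an admissible monomorphism if $gf$ is one, and dually.

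Fix an idempotent complete exact category $\cB$ with Serre subcategories $\cB_1$ and $\cB_2$. Thus the middle term of an exact sequence is in $\cB_i$ if and only if both ends are. For an extension-closed $\cD\subset\cB$, put $\cD_i=\cD\cap\cB_i$ and $\cD_{12}=\cD_1\cap\cD_2$. Write $\square(\cD)$ for the square
\[
\begin{CD}
K(\cD_{12}) @>>> K(\cD_1)\\
@VVV @VVV\\
K(\cD_2) @>>> K(\cD).
\end{CD}
\]

\begin{Def}\label{D:grading}
A \emph{cut} of $F\in\cB$ is an admissible subobject $A$ with $A\in\cB_1$ and $F/A\in\cB_2$. A \emph{grading} of $F$ is a nonempty set of cuts, directed by inclusion, such that
\[
\colim_A\Hom(T,F/A)=0=\colim_A\Ext^1(T,F/A)\qquad\text{for all }T\in\cB_1.
\]
The grading \emph{lies in} a subcategory if all the $A$ and $F/A$ do.
\end{Def}

Taking $T$ to be a cut shows that a grading is cofinal among all cuts. So any set of cuts that contains a grading is a grading. If $F$ has a grading and $A$ is a cut, then $F/A$ is graded by the $A'/A$ for cuts $A'\supset A$. Any $F\in\cB_1$ is graded by $\{F\}$.

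Let $0=F_0\subset\dots\subset F_m=F$ be an admissible filtration. A cut $A$ of $F$ is \emph{compatible} if it has an admissible filtration by subobjects $A_j\subset F_j$ such that every $A_j/A_i\to F_j/F_i$ is a cut. This filtration is unique, since $A_j=\ker(A\to F/F_j)$.

\begin{Lem}\label{L:flag}
Given gradings of the $F_j/F_{j-1}$, the compatible cuts whose successive quotients belong to these gradings form a grading of $F$.
\end{Lem}

\begin{proof}
First let $m=2$, and write $F'=F_1$ and $F''=F/F_1$. Take any $g\colon T\to F$ with $T\in\cB_1$. For all large $A''$ in the grading of $F''$, the map $g$ factors through the preimage $P\subset F$ of $A''$. This $P$ is an extension of $A''$ by $F'$. For all large $A'$ in the grading of $F'$, its class dies in $\Ext^1(A'',F'/A')$. So the projection $F'\to F'/A'$ extends to a map $\rho\colon P\to F'/A'$. After enlarging $A'$ we have $\rho g=0$.

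The map $\rho$ gives a splitting $P/A'\cong F'/A'\oplus A''$. Hence $A=\ker\rho$ fits into exact sequences
\[
A'\to A\to A'',\qquad F'/A'\to F/A\to F''/A''.
\]
Thus $A$ is a cut of the required kind, and $g$ factors through it. Taking $T$ to be the direct sum of two such cuts shows that they form a directed set. Apply $\Hom(T,-)$ or $\Ext^1(T,-)$ to the second sequence and pass to the colimit over $A$. The outer terms vanish because $A'$ and $A''$ can be arbitrarily large, so the middle term vanishes.

For $m>2$, grade $F''=F/F_1$ by induction, apply the case just proved, and pull the filtration of $A''$ back to $A$. The five lemma and the $3\times3$ lemma show that each $A_j$ is a cut of $F_j$. The other subquotients of $A$ are those of $A''$.
\end{proof}

In particular, the subcategory $\cA\subset\cB$ of objects that admit a grading is closed under extensions.

\begin{Thm}\label{T:core}
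The square $\square(\cA)$ is a homotopy pushout.
\end{Thm}

\begin{proof}
Let $\cD$ be one of $\cA_{12}$, $\cA_1$, $\cA_2$, $\cA$. Let $\cC_n\cD$ be the category of chains of cuts
\[
A_0\subset\dots\subset A_n\subset F,\qquad F\in\cD,
\]
with termwise exact sequences. Omitting and repeating cuts makes $\cC_\bullet\cD$ a simplicial exact category.

The inclusions in a chain are admissible by cancellation. So the chains are exactly the filtered objects with first quotient in $\cD_1$, last quotient in $\cD_2$ and the other quotients in $\cD_{12}$. Additivity gives an equivalence, natural in $\cD$,
\[
K(\cC_n\cD)\simeq K(\cD_1)\times K(\cD_{12})^n\times K(\cD_2).
\]
As $\cD$ runs over the four corners, each factor gives a square in which two parallel arrows are identities. Hence the four spectra $K(\cC_n\cD)$ form a homotopy pushout, and so do the four realizations $|K(\cC_\bullet\cD)|$.

It remains to see that forgetting the cuts gives $|K(\cC_\bullet\cD)|\simeq K(\cD)$. We use Waldhausen's groupoids $i\mathsf S_m$ of objects with an $m$-step filtration. An object of $i\mathsf S_m\cC_n\cD$ amounts to a filtered object $F_\bullet$ of $\cD$ with a chain of $n+1$ compatible cuts. So over the component of $F_\bullet$, the source of
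\[
|i\mathsf S_m\cC_\bullet\cD|\longrightarrow|i\mathsf S_m\cD|
\]
is the homotopy orbit space of $\operatorname{Aut}(F_\bullet)$ acting on the poset of compatible cuts. By Lemma \ref{L:flag} this poset is directed, hence contractible. The map is therefore an equivalence for every $m$. Realizing in $m$ completes the proof.
\end{proof}

\begin{Cor}\label{C:cofinal}
Let $\cE\subset\cB$ be extension-closed. Suppose each object of $\cE$ has a grading lying in $\cE$, and another with the roles of $\cB_1$ and $\cB_2$ exchanged. Then the total cofibre of $\square(\cE)$ has no homotopy in degrees $\ge2$.
\end{Cor}

\begin{proof}
Replace $\cB$ by the extension-closed subcategory of summands of objects of $\cE$, and form $\cA$ there. Then $\cE\subset\cA$. Let $X\in\cB_i$ be a summand of $F\in\cE$. The inclusion of $X$ factors through a member $A\in\cE_i$ of a grading of $F$, so $X$ is a summand of $A$. If $X\in\cB_{12}$, repeating this with the other grading of $A$ makes $X$ a summand of an object of $\cE_{12}$.

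Thus at each corner both $\cE_*$ and $\cA_*$ are cofinal in $\cB_*$. The cofibre of $K(\cE_*)\to K(\cA_*)$ is therefore concentrated in degree $0$. The total cofibre of the square of these four cofibres has homotopy only in degrees $\le2$. By Theorem \ref{T:core}, it is the suspension of the total cofibre of $\square(\cE)$.
\end{proof}

\section{Summary of equivariant fibred $G$-theory}

We recall the definitions from \cite{CG0,CG}. From those papers we take only what is needed to define the spectra, namely the exact categories and the structure functors below.

Let $R$ be a Noetherian ring and $\Gamma$ a finitely generated group with a word metric. Let $Y$ be a proper metric space with subsets $Y'$ and $Z$, and with a bounded $\Gamma$-action. This means that each group element has bounded displacement. Write $C[r]$ for the $r$-neighbourhood of a subset $C$.

Let $\ep=(b,\theta)$ consist of a number $b\ge 0$ and a monotone function $\theta\ge0$. For $U\subset\Gamma\times Y$ put
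\[
U[\ep]=\{(x,y): d(x,x')\le b,\ d(y,y')\le\theta(|x'|)\text{ for some }(x',y')\in U\}.
\]
Two successive enlargements are dominated by a single one.

A \emph{filtered module} is an $R$-module $F$ with submodules $F(U)$, monotone in $U$, such that $F(\emptyset)=0$ and $F(\Gamma\times Y)=F$. These modules form a category $\bU$. Its morphisms are the \emph{controlled} homomorphisms $f\colon F\to G$, those for which some $\ep$ satisfies $fF(U)\subset G(U[\ep])$ for all $U$. A sequence is exact if it is isomorphic to one that is short exact at every $U$.

The subcategory $\bG_\Gamma(Y)$ is defined as follows. For some $D$ and $\ep$, an object must be
\begin{itemize}
\item \emph{lean}: $F(V\times Y)\subset\sum_{x\in V}F(x[D]\times Y)$ for all $V\subset\Gamma$;
\item \emph{split}: $F(U\cup U')\subset F(U[\ep])+F(U'[\ep])$;
\item \emph{insular}: $F(U)\cap F(U')\subset F(U[\ep]\cap U'[\ep])$;
\item \emph{locally finite}: $F(U)$ is finitely generated for bounded $U$.
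\end{itemize}
It must also admit a \emph{$Y$-grading}. This assigns to each set $N=(\Gamma\times C)[\ep']$, monotonically, a submodule $\cF(N)$ that has these four properties in the induced filtration. For some fixed $\ep_0$ it must satisfy
\[
F(N)\subset\cF(N)\subset F((\Gamma\times C)[\ep'+\ep_0]).
\]

A module is \emph{supported near $C$} if $F=F((\Gamma\times C)[\ep])$ for some $\ep$. The relative category $\bG_\Gamma(Y,Y')$ is obtained by inverting the admissible monomorphisms and epimorphisms whose cokernel, respectively kernel, is supported near $Y'$. Its exact sequences are those isomorphic to images of exact sequences. In this category, support near $C$ means that the module is supported near $C\cup Y'$. We denote this condition by the subscript $<C$.

An object of the fixed point category $\bG^{h\Gamma}(Y,Y',Z)$ is an object $F$ of $\bG_\Gamma(Y,Y')_{<Z}$ with isomorphisms $\psi_\gamma\colon F\to\gamma F$. They must have control $0$ over $\Gamma$ and satisfy $\psi_{\gamma\gamma'}=\gamma\psi_{\gamma'}\circ\psi_\gamma$. Morphisms commute with the $\psi_\gamma$, and exactness is tested on underlying objects.

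In the \emph{absolute} case $Y'=\emptyset$, $Z=Y$, the $\psi_\gamma$ amount to an $R[\Gamma]$-module structure with
\[
\gamma F(V\times Y)=F(\gamma V\times Y),\qquad \gamma F(U)\subset F((\gamma U)[\ep_\gamma]).
\]
Since the action on $Y$ is bounded, we may let $\gamma$ move only the first coordinate of $U$ here.

For a finite set $S$ of bounded actions, $Y_S$ consists of one copy of $Y$ for each action, with corresponding points at distance $1$. Put
\[
\bE_{S,k}=\bG^{h\Gamma}(Y_S\times\mathbb R^k,\,Y'_S\times\mathbb R^k,\,Z_S\times\mathbb R^k).
\]
There are two kinds of \emph{structure functors}: the inclusions that increase $S$ or $k$, and the Eilenberg swindles on objects supported near either half-space of the last coordinate.

\begin{Def}
A \emph{subtheory} $\cG$ is a family of extension-closed subcategories $\cG_{S,k}\subset\bE_{S,k}$ preserved by the structure functors. Its two half-space subcategories have contractible $K$-theory, which gives natural maps $K(\cG_{S,k})\to\Omega K(\cG_{S,k+1})$. Set
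\[
\widetilde G_S(\cG)=\hocolim_k\Omega^kK(\cG_{S,k}),\qquad E(\cG)=\hocolim_S\widetilde G_S(\cG).
\]
For $C\subset Y$, the objects supported near $C_S\times\mathbb R^k$ form a subtheory $\cG_{<C}$.
\end{Def}

For $\cG=\bE$ these are the spectra $\widetilde G^\Gamma(Y_S,Y'_S,Z)^\Gamma$ and $E^\Gamma(Y,Y',Z)$ of \cite{CG}.

\section{Fibrewise excision in graded subtheories}

We first extend the support conditions to direct summands. Until Definition \ref{D:sub}, write $Y$ for the whole fibre $Y_S\times\mathbb R^k$, and similarly for $Y'$. Let $\cB$ be the idempotent completion of $\bE_{S,k}$.

Fix $C\subset Y$, and call the sets $N=(\Gamma\times(C\cup Y'))[\ep]$ \emph{neighbourhoods}. The \emph{germ} of a filtered module away from $C$ is the ind-object
\[
QF=\{F/F(N)\}_N\in\Ind\bU,
\]
formed with the quotient filtrations. It vanishes exactly when $F$ is supported near $C\cup Y'$.

\begin{Lem}\label{L:germ}
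The functor $Q$ extends to the idempotent completion of $\bG_\Gamma(Y,Y')$ and takes exact sequences to kernel--cokernel pairs. Hence the objects of $\cB$ with zero germ form a Serre subcategory $\cB_{<C}$.
\end{Lem}

\begin{proof}
Let $F'\to F\to F''$ in $\bG_\Gamma(Y)$ be exact at every $U$. The map $F/F(N)\to F''/F''(N)$ is onto at every $U$. Its kernel $L_N$ is the module $F'/F'(N)$ with the filtration induced from $F/F(N)$. We compare this with the quotient filtration.

An element of $L_N(U)$ is represented by some $u+n\in F'$ with $u\in F(U)$ and $n\in F(N)$. The image of $u$ lies in $F''(U)\cap F''(N)$. By insularity it lifts to some $w\in F(U[\ep]\cap N[\ep])$. Then
\[
u+n=(u-w)+(n+w)\in F'(U[\ep])+F'(N[\ep]).
\]
So both maps $F'/F'(N)\to L_N\to F'/F'(N[\ep])$ are controlled, and $QF'\cong\{L_N\}$. Thus $QF'\to QF\to QF''$ is a kernel--cokernel pair.

It follows that $Q$ inverts the morphisms inverted in $\bG_\Gamma(Y,Y')$, so it descends to that category. It extends to summands because idempotents split in $\Ind\bU$.
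\end{proof}

A \emph{grading along $C$} is a grading in the sense of Definition \ref{D:grading} for the pair $(\cB_{<C},\cB_{<Y\setminus C})$.

\begin{Def}\label{D:sub}
A subtheory $\cG$ is \emph{graded} if each object of each $\cG_{S,k}$ has, along every subset of the fibre, a grading lying in $\cG_{S,k}$.
\end{Def}

If $\cG$ is graded, so is $\cG_{<C}$. By Lemma \ref{L:flag}, the extension closure of the union of all graded subtheories is graded. So there is a largest graded subtheory, and the next two theorems apply to it.

\begin{Thm}\label{T:exc}
Let $\cG$ be a graded subtheory, and let $Y=Y_1\cup Y_2$. For every $S$, the square
\[
\begin{CD}
\widetilde G_S(\cG_{<Y_1}\cap\cG_{<Y_2}) @>>> \widetilde G_S(\cG_{<Y_1})\\
@VVV @VVV\\
\widetilde G_S(\cG_{<Y_2}) @>>> \widetilde G_S(\cG)
\end{CD}
\]
is a homotopy pushout. The same holds with $E$ in place of $\widetilde G_S$.
\end{Thm}

\begin{proof}
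Let $\cB_i$ consist of the objects supported near $(Y_i)_S\times\mathbb R^k$. Each $Y_i$ contains the complement of the other, so Corollary \ref{C:cofinal} applies to $\cG_{S,k}$. The total cofibre of $\Omega^k\square(\cG_{S,k})$ thus has no homotopy in degrees $\ge2-k$. Its homotopy colimit over $k$ is contractible, and so is the further homotopy colimit over $S$.
\end{proof}

Subsets $V$ and $W$ are \emph{coarsely antithetic} if for every $r$ there is an $r'$ with $V[r]\cap W[r]\subset(V\cap W)[r']$.

\begin{Thm}\label{T:cover}
Let $\cG$ be a graded subtheory. Let $\cU$ be a finite covering of $Y$ by pairwise coarsely antithetic sets, closed under intersections. Then
\[
\hocolim_{U\in\cU}E(\cG_{<U})\longrightarrow E(\cG)
\]
is a weak equivalence.
\end{Thm}

\begin{proof}
Suppose each $C[r]\cap C'[r]$ lies in some $C''[r']$. Then $\cG_{<C}\cap\cG_{<C'}\subset\cG_{<C''}$. Indeed, insularity puts the support in an intersection of two neighbourhoods, and we apply the assumption over each point of $\Gamma$. The resulting function on $\Gamma$ is dominated by a monotone function of word length.

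Let $V$ and $W$ be nonempty unions of members of $\cU$. They are coarsely antithetic, so $\cG_{<V}\cap\cG_{<W}=\cG_{<V\cap W}$. Put
\[
Y_1=\{y:d(y,V)\le d(y,W)\},\qquad Y_2=\{y:d(y,W)\le d(y,V)\}.
\]
Then $V\subset Y_1$ and $Y_1[r]\cap(V\cup W)[r]\subset V[3r]$, and likewise for $W$ and $Y_2$. So Theorem \ref{T:exc}, applied to $\cG_{<V\cup W}$, shows that $E(\cG_{<V\cup W})$ is the homotopy pushout of $E(\cG_{<V})$ and $E(\cG_{<W})$ over $E(\cG_{<V\cap W})$. This also holds when $V$ or $W$ is empty, since $E(\cG_{<\emptyset})$ is contractible.

We now show that $\hocolim_{U\in\cV}E(\cG_{<U})\simeq E(\cG_{<\bigcup\cV})$ for each downward closed $\cV\subset\cU$, by induction on its size. Let $V\in\cV$ be maximal and let $W$ be the union of the other members. The poset $\cV$ is the union of the downward closed subsets $\cV\setminus\{V\}$ and $\{U:U\subset V\}$. The second has a final object. Their intersection is $\{U:U\subsetneq V\}$, whose union is $V\cap W$. The inductive hypothesis and the pushout above complete the step.
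\end{proof}

\section{Existence of equivariant gradings}

\subsection{Two sources of gradings}
We return to the notation of Lemma \ref{L:germ}. A controlled map $P\to F/F(N')$ kills any given $P(N)$ once $N'$ is enlarged. So filtered modules satisfy
\begin{equation}\label{E:hom}
\colim_N\Hom_{\bU}(P,F/F(N))=\Hom(QP,QF).
\end{equation}

For a directed set of cuts of $F\in\cB$, put $h(P)=\colim_A\Hom_{\cB}(P,F/A)$. \emph{If $h$ inverts every morphism that $Q$ inverts, then these cuts form a grading.} To see this, let $QT=0$. Then $h(T)=0$. For an extension $F/A\to P\to T$ we get $h(P)\cong h(F/A)$. So some projection $F/A\to F/A'$ extends over $P$, and this projection kills the extension class.

\begin{Prop}\label{P:inv}
Let $\cF$ be a $Y$-grading of the module underlying a fixed point object $F$. Suppose that, for every neighbourhood $N$, the sequence $\cF(N)\to F\to F/\cF(N)$ underlies an exact sequence of fixed point objects. Then the $\cF(N)$, for large $N$, form a grading along $C$.
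\end{Prop}

\begin{proof}
Since $F$ is split, $F/\cF(N)$ is supported near $Y\setminus C$ for large $N$. So these $\cF(N)$ are cuts. Also $\{F/\cF(N)\}\cong QF$.

By \eqref{E:hom}, the presheaf $H=\colim_N\Hom(-,F/\cF(N))$ on $\bG_\Gamma(Y)$ is $\Hom(Q(-),QF)$. It therefore descends to $\bG_\Gamma(Y,Y')$. A presheaf that descends along a localization agrees with its left Kan extension, and left Kan extension preserves colimits and representables. So the same formula computes $H$ using morphisms of $\bG_\Gamma(Y,Y')$, or of its idempotent completion.

For $P\in\cB$, the group acts on $H(P)$ by $f\mapsto\psi_\gamma^{-1}\circ\gamma f\circ\psi_\gamma$. Invariants of a finitely generated group commute with directed colimits, so $h(P)=H(P)^\Gamma$. Hence $h$ inverts whatever $Q$ inverts.
\end{proof}

For infinite $\Gamma$ this hypothesis is very restrictive. It fails for the free module $F=R[\Gamma\times\mathbb Z]$ and $C=\mathbb Z_{\le0}$, because the translates of the neighbourhood $\{(\gamma,j):j\le|\gamma|\}$ cover $\Gamma\times\mathbb Z$. Definition \ref{D:grading} asks for less, and this module satisfies it.

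Work in the absolute case. Let $M=\bigoplus_{y\in Y}M_y$ be a locally finite sum of finitely generated $R$-modules, with $M_y$ placed at $(e,y)$. The \emph{induced module} $IM=R[\Gamma]\otimes_RM$ has $\gamma\otimes M_y$ placed at $(\gamma,y)$.

\begin{Prop}\label{P:ind}
The iterated extensions of induced modules form a graded subtheory.
\end{Prop}

\begin{proof}
We claim that taking the component at $e$ gives
\begin{equation}\label{E:rec}
\Hom_{\cB}(P,IM)\cong\Hom_{\bU}(P,M).
\end{equation}
It suffices to treat a fixed point object $P$. The inverse sends $f$ to the map $\tilde f(v)=\sum_\gamma\gamma\otimes f(\gamma^{-1}v)$. We must check that this sum is finite and that $\tilde f$ is controlled.

There is a $b$ such that, for every $\gamma$, the map $f\gamma^{-1}$ kills $P((\Gamma\setminus\gamma[b])\times Y)$. Since $P$ is lean, the sum is finite. Let $P$ be split with data $\ep=(D,\theta)$, and let $U_\gamma$ be the part of $U$ over $\gamma[b+D]$. Then
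\[
f\gamma^{-1}P(U)\subset f\gamma^{-1}P(U_\gamma[\ep]).
\]
The right side involves only those $M_y$ with $y$ within a distance $r_\gamma$ of the projection of $U_\gamma$ to $Y$. Here $r_\gamma$ is independent of $U$. Choose a monotone $\theta'$ with $\theta'(|x|)> r_\gamma$ whenever $x\in\gamma[b+D]$. Then $\tilde f$ is $(b+D,\theta')$-controlled, which proves \eqref{E:rec}.

Let $M^r$ be the sum of the $M_y$ with $y\in C[r]$. The $IM^r$ are cuts of $IM$ with induced quotients. By \eqref{E:rec} and \eqref{E:hom} they satisfy $h(P)=\Hom(QP,QM)$, so they form a grading. The structure functors are exact and preserve induced modules, and Lemma \ref{L:flag} handles extensions.
\end{proof}

\subsection{An object without a cut}
Take $R=\mathbb F_2$ and $\Gamma=\langle\sigma\rangle\times\mathbb Z^2$, where $\sigma$ has order $2$. Let $Y=\mathbb Z$ with the trivial action, covered by $Y_1=\mathbb Z_{\le0}$ and $Y_2=\mathbb Z_{\ge0}$. Write $\Lambda=R[\mathbb Z^2]=R[s^{\pm1},t^{\pm1}]$, $p=s-1$ and $q=t-1$.

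Let $F=\bigoplus_{j\in\mathbb Z}\Lambda^2$, and let $\tau$ be the shift $j\mapsto j+1$. Make $\sigma$ act as $1+\nu\tau$, where
\[
\nu=\begin{pmatrix}pq&p^2\\ q^2&pq\end{pmatrix}.
\]
This is an involution, because $\nu^2=0$ and the characteristic is $2$.

For $V\subset\mathbb Z^2\times Y$, let $L(V)$ be the span of the standard $R$-basis vectors over $V$. Filter $F$ by
\[
F\big((\{1\}\times V)\cup(\{\sigma\}\times V')\big)=L(V)+\sigma L(V').
\]
Then $\gamma F(U)=F(\gamma U)$ for all $\gamma$. Since $\sigma L(V)\subset L(V[3])$, this filtration is isomorphic in $\bU$ to the one given by the basis. So it is lean, split, insular and locally finite. A $Y$-grading is $\cF(U)=L(\overline U[3])$, where $\overline U$ is the projection of $U$ to $\mathbb Z^2\times Y$. Thus $F$ is an object of the absolute category $\bG^{h\Gamma}(Y)$.

\begin{Prop}\label{P:nocut}
There is no exact sequence $A\to F\to B$ in $\bG^{h\Gamma}(Y)$ with $A$ supported near $Y_1$ and $B$ supported near $Y_2$.

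Moreover, $\bG^{h\Gamma}(Y)_{<Y_2}$ is not right filtering. That is, some morphism from $F$ to an object of this subcategory factors through no admissible quotient of $F$ in the subcategory.
\end{Prop}

\begin{proof}
Suppose there is such a sequence. We first show that $B$ satisfies
\begin{equation}\label{E:reg}
pb=0\ \Longrightarrow\ b=0,\qquad\qquad qb\in pB\ \Longrightarrow\ b\in pB.
\end{equation}
For this we measure supports in $\mathbb Z^2$. By leanness every element has finite support. If $pb=0$, then $b=s^nb$ for all $n$, so $b=0$ by insularity.

If $qb=pc$, put $b_n=(1+\dots+s^{n-1})b$ and $c_n=(1+\dots+t^{n-1})c$. Then
\[
b_n=t^nb_n-s^nc_n+c_n.
\]
The left side is supported near the bottom edge of the square $[0,n]^2$, and the right side near the other three edges, with bounds independent of $n$. Since $B$ is insular and split, $b_n=u+u'$ with $u$ supported near $(0,0)$ and $u'$ near $(n,0)$. Multiplying by $p$ gives $b+pu=s^nb-pu'$. For large $n$ both sides vanish by insularity. This proves \eqref{E:reg}.

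Now let $v\in A$, and let $w$ be the image of $\tau v$ in $B$. Since $\nu\tau v=\sigma v-v\in A$, there are $\alpha,\beta\in B$ with
\[
p^2\alpha+pq\,w+q^2\beta=0.
\]
Using the second implication in \eqref{E:reg} twice gives $\beta=p\beta'$. Cancelling $p$ and using it once more gives $w+q\beta'\in pB$. So $w\in(p,q)B$. Consequently the image $\overline A$ of $A$ in
\[
F/(p,q)F=\bigoplus_{j\in\mathbb Z}R^2
\]
satisfies $\tau\overline A\subset\overline A$.

Since $B$ is insular and supported near $Y_2$, the basis vectors at $((0,0),j)$ map to zero in $B$ for $j\ll0$. So $\overline A\ne0$. Since $A$ is lean, it is generated over $R[\Gamma]$ by its part over a ball in $\Gamma$. That part is bounded above in $j$, because $A$ is supported near $Y_1$. No element of $\Gamma$ raises $j$ by more than $1$, so $\overline A$ is bounded above in $j$. This contradicts $\tau\overline A\subset\overline A\neq0$.

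For the last assertion, let $M=\bigoplus_{j\ge0}R^2$, and let $f\colon F\to M$ take constant coefficients in the degrees $j\ge0$. By \eqref{E:rec} it gives a morphism $F\to IM$ whose kernel lies in the degrees $j<0$. Suppose this morphism factored through an admissible quotient $B$ supported near $Y_2$. Then the kernel of $F\to B$ would be supported near $Y_1$, which we have just excluded.
\end{proof}

The proof of \cite[Theorem 6.11]{CG} takes a piece of a $Y$-grading along $Y_1$ and shows that its cokernel is supported near $Y_2$. For the object $F$, no choice of $Y$-grading makes this piece an equivariant subobject. In particular, the full theory $\bE$ is not always graded. Whether $E(\bE)$ nevertheless satisfies excision is left open.

\end{document}
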